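\documentclass[12pt, a4paper]{amsart}
\usepackage{mathtools, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[centering, heightrounded]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\mathrm{r}}

\title[Bound states with point interaction]{Classification of radial bound states for nonlinear scalar field equations with point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the radial solutions, sign-changing ones included, of the focusing scalar field equation with a point interaction. In two dimensions, for every power $p>1$, interaction strength $\alpha$, positive frequency, and $k\ge1$, there is exactly one radial bound state with $k$ nodes up to a phase. It is nondegenerate among radial functions and has radial Morse index $k+1$. The same holds in three dimensions for $1<p<2$ if $\alpha\le0$ or $p\le 7/4$, while uniqueness can fail for $\alpha>0$ and $p$ near $2$. We also classify bound states by their mass. For the planar cubic equation, each mass carries exactly one radial standing wave, except for the masses of the free bound states, which carry none. The proofs rest on explicit barriers for a Riccati equation. They also give the uniqueness of nodal radial solutions on all annuli and exteriors of balls, in every dimension and for every power.
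\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the radial solutions of
\begin{equation}\label{eq:sp}
 (-\Delta_\alpha+\lambda)u-|u|^{p-1}u=0,\quad u\in H^1_\alpha(\R^d),
\end{equation}
where $-\Delta_\alpha$ is the Laplacian with a point interaction of strength $\alpha\in\R$ at the origin, $\lambda>0$, and
\begin{equation}\label{eq:range}
 d=2,\ p>1\qquad\text{or}\qquad d=3,\ 1<p<2.
\end{equation}
Up to a constant phase, they are the real solutions of the singular boundary value problem
\[
 \left\{\begin{alignedat}{2}
 &-u''-\frac{d-1}{r}u'+\lambda u-|u|^{p-1}u=0,&\quad&r>0,\\
 &u(r)=y\bigl(\Gamma(r)+\alpha\bigr)+o(1)&&\text{as }r\downarrow0\text{ for some }y\in\R,\\
 &u(r)\to0&&\text{as }r\to\infty,
 \end{alignedat}\right.
\]
with $\Gamma(r)=-(2\pi)^{-1}\log r$ for $d=2$ and $\Gamma(r)=(4\pi r)^{-1}$ for $d=3$. A zero of $u$ in $(0,\infty)$ is called a \emph{node}.

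Solutions of \eqref{eq:sp} are the profiles of the standing waves $e^{i\lambda t}u$ of the equation $i\partial_t\psi=-\Delta_\alpha\psi-|\psi|^{p-1}\psi$, whose Cauchy problem is treated in \cite{CFN,FGI}. Ground states were constructed in \cite{ABCT2,ABCT3,FGI}, and Fukaya \cite{Fukaya} proved that they are unique and nondegenerate when $d=2$. Much less is known about excited states. Boni, Noja, and Scandone \cite{BNS} found infinitely many radial solutions when $-\Delta_\alpha+\lambda$ is positive definite, and deduced from \cite{Fukaya} that infinitely many of them change sign when $d=2$. They left open the nodal structure of these solutions and the three-dimensional case. Our aim is to determine the whole set of radial solutions.

We recall the definition of $-\Delta_\alpha$ from \cite{AGHH}. The Green function $G_\lambda$ of $-\Delta+\lambda$ satisfies $G_\lambda=\Gamma-\beta(\lambda)+o(1)$ at the origin, where
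\[
 \beta(\lambda)=\frac1{2\pi}\Bigl(\gamma+\log\frac{\sqrt\lambda}{2}\Bigr)\quad(d=2),\qquad
 \beta(\lambda)=\frac{\sqrt\lambda}{4\pi}\quad(d=3),
\]
and $\gamma$ is Euler's constant. The space $H^1_\alpha(\R^d)$ consists of the functions $w=\varphi+cG_\lambda$ with $\varphi\in H^1(\R^d)$ and $c\in\mathbb C$, and
\begin{equation}\label{eq:form}
 \langle(-\Delta_\alpha+\lambda)w,w\rangle
 =\|\nabla\varphi\|_{L^2}^2+\lambda\|\varphi\|_{L^2}^2+(\alpha+\beta(\lambda))|c|^2 .
\end{equation}
The resulting operator does not depend on $\lambda$. Condition \eqref{eq:range} says exactly that $H^1_\alpha(\R^d)\subset L^{p+1}(\R^d)$. Put $\lambda_\alpha:=-\inf\sigma(-\Delta_\alpha)\ge0$. For $\lambda>0$, the inequalities $\lambda>\lambda_\alpha$ and $\alpha+\beta(\lambda)>0$ are equivalent. We write $\mathcal A_{\lambda,k}$ for the set of radial solutions of \eqref{eq:sp} with exactly $k$ nodes.

Without the point interaction, the radial solutions are completely known.

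\begin{proposition}\label{prop:free}
Let $d=2$ and $p>1$, or $d=3$ and $1<p<5$. For every $k\ge0$, the equation $-\Delta u+u=|u|^{p-1}u$ has a radial solution $U_k\in C^2(\R^d)$ that vanishes at infinity and has exactly $k$ nodes. It is unique up to sign.
\end{proposition}

For the existence see \cite{JK,MTW}. The uniqueness is due to Kwong \cite{Kwong} for $k=0$. For $k\ge1$ it was conjectured by Berestycki and Lions \cite{BL} and proved by Tang \cite{Tang} in all dimensions $d\ge3$. The planar case follows from a theorem of Cort\'azar, Garc\'ia-Huidobro, and Yarur \cite{CGY}, as observed in \cite{Bad}. Other nonlinearities are studied in \cite{GJL,LSZ,ZZ}. All of these works concern solutions that are regular at the origin.

Our main result is the counterpart of the Berestycki--Lions conjecture for point interactions.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:range}, and let $\alpha\in\R$, $\lambda>0$, and $k\ge0$.
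\begin{enumerate}
\item The set $\mathcal A_{\lambda,k}$ is empty if and only if $k=0$ and $\lambda\le\lambda_\alpha$.
\item Suppose that $\mathcal A_{\lambda,k}\neq\emptyset$ and that
\begin{equation}\label{eq:H}
 d=2,\qquad\text{or}\qquad\alpha\le0,\qquad\text{or}\qquad p\le 7/4 .
\end{equation}
Then $\mathcal A_{\lambda,k}=\{e^{i\vartheta}u_{\lambda,k}\mid\vartheta\in\R\}$ for a real function $u_{\lambda,k}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
In the situation of Theorem~\ref{thm:1}\,(2), the operator
\[
 L:=-\Delta_\alpha+\lambda-p|u_{\lambda,k}|^{p-1},
\]
restricted to radial functions, has trivial kernel and exactly $k+1$ negative eigenvalues.
\end{theorem}

Next we prescribe the mass instead of the frequency. A \emph{normalized solution of mass $\mu$} is a pair $(\lambda,u)$, where $\lambda\in\R$ and $u$ solves \eqref{eq:sp} with $\|u\|_{L^2}^2=\mu$. Solutions that differ by a constant phase are identified.

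\begin{theorem}\label{thm:3}
\leavevmode
\begin{enumerate}
\item Let $d=2$, $1<p<3$, $\alpha\in\R$, or $d=3$, $1<p<2$, $\alpha\le0$. For every $\mu>0$ and $k\ge0$, there is exactly one radial normalized solution of mass $\mu$ with $k$ nodes.
\item Let $d=2$, $p=3$, and $\alpha\in\R$. Put $\mu_{-1}:=0$ and $\mu_k:=\|U_k\|_{L^2}^2$ for $k\ge0$. Then $\mu_k$ increases strictly to infinity. If $\mu_{k-1}<\mu<\mu_k$, there is exactly one radial normalized solution of mass $\mu$, and it has $k$ nodes. If $\mu=\mu_k$ with $k\ge0$, there is none.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=3$, minimizers of the energy at fixed mass exist and are positive and radial up to a phase \cite{ABCT3}. By Theorem~\ref{thm:3}, they are unique when $\alpha\le0$.
\end{remark}

Condition \eqref{eq:H} cannot be dropped for any excited level.

\begin{theorem}\label{thm:4}
Let $d=3$ and $k\ge1$. There is $p_k<2$ such that, for $p_k<p<2$ and $\alpha>0$, the set $\mathcal A_{\lambda,k}$ contains three solutions that are distinct up to phase for all $\lambda$ in a nonempty open interval.
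\end{theorem}

The main estimate holds in all dimensions, and it also settles a classical problem without point interaction.

\begin{theorem}\label{thm:5}
Let $d\ge2$, $p>1$, $0<R_0<R\le\infty$, and $k\ge0$. Up to sign, the problem
\[
 -u''-\frac{d-1}{r}u'+u-|u|^{p-1}u=0\quad\text{in }(R_0,R),\qquad u(R_0)=\lim_{r\uparrow R}u(r)=0
\]
has at most one real solution with exactly $k$ zeros in $(R_0,R)$.
\end{theorem}

For positive solutions see \cite{Tang03}. For $k\ge1$, we know only of results under additional restrictions, such as \cite{Tanaka}.

Like \cite{Coffman,Kwong,Tang}, we study the variation of the solution with respect to a shooting parameter. The auxiliary functions $M$, $Q$, $P$, and $D$ of Section~\ref{sec:3} appear in \cite{Tang}, and our function $B$ is a modification of Tang's bridging function. His argument starts at a regular maximum at the origin and proceeds outward by induction over the oscillations. A singular solution has no such starting point, and we argue as follows.
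\begin{itemize}
\item We shoot from infinity. The decaying solutions form a single curve, which contains the bound states for all $\alpha$ and $k$. Uniqueness reduces to the positivity of the Wronskian $M$ at the origin.
\item The quotient $Q/M$ solves a Riccati equation. We find an explicit upper barrier for it, which is valid across all nodes as long as the Poho\v zaev function $P$ is positive (Lemma~\ref{lem:barrier}). The same barrier gives the monotonicity of the mass.
\item For $d=3$ and $\alpha>0$, the function $P$ is negative near the origin. There we use Coffman's unknown $ru$ and a second Riccati equation (Proposition~\ref{prop:M2}).
\end{itemize}

We do not claim that $7/4$ is optimal in \eqref{eq:H}, and we do not treat nonradial perturbations of the excited states.

Section~\ref{sec:2} describes the curve of decaying solutions, and Section~\ref{sec:3} contains the barrier arguments. Theorems~\ref{thm:1} and \ref{thm:5} are proved in Section~\ref{sec:4}. Theorems~\ref{thm:2}, \ref{thm:3}, and \ref{thm:4} are proved in Sections~\ref{sec:5}, \ref{sec:6}, and \ref{sec:7}. Radial functions are regarded as functions of $r=|x|$, and $H^1_{\alpha,\rad}$ is the radial subspace of $H^1_\alpha(\R^d)$. We write $g\sim h$ if $g/h\to1$.

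\section{Preliminaries}\label{sec:2}

The substitution $u(x)=\lambda^{1/(p-1)}\tilde u(\sqrt\lambda\,x)$ turns \eqref{eq:sp} into the same equation with $(\lambda,\alpha)$ replaced by $(1,a)$, where
\begin{equation}\label{eq:a}
 a=\alpha+\frac{\log\lambda}{4\pi}\quad(d=2),\qquad a=\frac{\alpha}{\sqrt\lambda}\quad(d=3).
\end{equation}
The condition $\lambda>\lambda_\alpha$ becomes $a+\beta(1)>0$. We write $G:=G_1$, $\omega:=|S^{d-1}|$, and
\[
 f(s):=|s|^{p-1}s-s,\qquad F(s):=\frac{|s|^{p+1}}{p+1}-\frac{s^2}{2}\ge-\frac12 .
\]
The radial equation and its linearization are
\begin{align}
 u''+\frac{d-1}{r}u'+f(u)&=0,\label{eq:ODE}\\
 v''+\frac{d-1}{r}v'+f'(u)v&=0.\label{eq:lin}
\end{align}
The energy $E:=\frac12(u')^2+F(u)$ satisfies
\begin{equation}\label{eq:E}
 E'=-\frac{d-1}{r}(u')^2,\qquad
 \bigl(r^{2d-2}(E+\tfrac12)\bigr)'=(2d-2)r^{2d-3}\bigl(F(u)+\tfrac12\bigr)\ge0 .
\end{equation}
By the second relation, every solution of \eqref{eq:ODE} extends to all smaller $r>0$, and $r^{d-1}u'$ stays bounded as $r\downarrow0$.

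\begin{lemma}\label{lem:infty}
Let $d\ge2$ and $p>1$. For each $A\in\R$, \eqref{eq:ODE} has a unique solution $u_A$ on $(0,\infty)$ with $u_A/G\to A$ at infinity. Every real solution that vanishes at infinity is of this form. The solution $u_A$ is of class $C^1$ in $A$, its derivative $\dot u_A:=\partial_Au_A$ solves \eqref{eq:lin}, $\dot u_0=G$, and
\begin{equation}\label{eq:asym}
 G^{-1}(u_A,u_A',\dot u_A,\dot u_A')\to(A,-A,1,-1)\quad\text{as }r\to\infty,
\end{equation}
locally uniformly in $A$.
\end{lemma}

\begin{proof}
Recall that $G\sim c\,r^{-(d-1)/2}e^{-r}$ and $G'/G\to-1$. For $\eta:=u/G$, the problem is equivalent to
\[
 \eta(r)=A-\int_r^\infty\frac{1}{t^{d-1}G(t)^2}\int_t^\infty s^{d-1}G(s)^{p+1}|\eta(s)|^{p-1}\eta(s)\,ds\,dt .
\]
For $A$ in a bounded set and $r_1$ large, the right-hand side is a $C^1$ contraction on a ball of $C_b([r_1,\infty))$. This gives existence, uniqueness, differentiability, and \eqref{eq:asym}.

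If a solution $u$ vanishes at infinity, it decays exponentially by the maximum principle. It then solves the linear equation $\Delta u=(1-|u|^{p-1})u$, an exponentially small perturbation of $\Delta u=u$. Hence $u/G$ has a finite limit.
\end{proof}

In the rest of this section we assume \eqref{eq:range}, so that
\begin{equation}\label{eq:int}
 r^{d-1}(1+\Gamma)^{p+1}\in L^1(0,1).
\end{equation}
For a radial function $w$ we put $y_w:=-\omega r^{d-1}w'$ and $z_w:=w-y_w\Gamma$. Then
\begin{equation}\label{eq:yz}
 w=y_w\Gamma+z_w,\qquad y_w'=-\omega r^{d-1}\Delta w,\qquad z_w'=-\Gamma y_w' .
\end{equation}
We call $w$ \emph{admissible} if it is positive for large $r$ and solves $\Delta w=qw$ on $(0,\infty)$, where $q$ is continuous and $q=O(\Gamma^{p-1})$ at the origin.

\begin{lemma}\label{lem:angle}
Let $w$ be admissible. Then $(y_w,z_w)$ extends to a continuous map $[0,\infty)\to\R^2\setminus\{0\}$, and
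\begin{equation}\label{eq:exp}
 w=y_w(0)\Gamma+z_w(0)+o(1)\quad\text{as }r\downarrow0 .
\end{equation}
This map has a unique continuous polar angle $\Theta_w$ such that $0<\Theta_w+\arctan\Gamma<\pi$ for large $r$. The function $w$ has finitely many nodes, and their number is $k$ if and only if
\[
 k\pi-\frac\pi2<\Theta_w(0)\le k\pi+\frac\pi2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:int} and \eqref{eq:yz}, the pair $(y_w,z_w)$ solves a linear system with coefficients in $L^1(0,1)$. It therefore has a nonzero limit at the origin. For small $r$ we have $|y_w(r)-y_w(0)|\Gamma(r)\le\int_0^r|z_w'|\,ds$, which gives \eqref{eq:exp}. In particular, $w$ has no zeros near the origin.

The function $w$ is a positive multiple of $\sin\Phi$, where $\Phi:=\Theta_w+\arctan\Gamma$. At a node we have $y_w'=z_w'=0$, so $\Phi'<0$ there. Thus, if $w$ has $k$ nodes, then $k\pi<\Phi<(k+1)\pi$ near the origin, and $|\Theta_w(0)-k\pi|\le\pi/2$. In the case of equality, $y_w(0)=0$, and $z_w(0)$ has the sign $(-1)^k$ of $w$ near the origin. This forces $\Theta_w(0)=k\pi+\pi/2$.
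\end{proof}

By \eqref{eq:E} we have $u_A=O(\Gamma)$ at the origin. So $u_A$ and $\dot u_A$ are admissible for $A>0$. We put
\[
 y(A):=y_{u_A}(0),\qquad z(A):=z_{u_A}(0),\qquad\theta(A):=\Theta_{u_A}(0).
\]

\begin{lemma}\label{lem:theta}
The functions $y$, $z$, and $\theta$ belong to $C^1(0,\infty)$, and
\begin{equation}\label{eq:theta'}
 \bigl(y(A)^2+z(A)^2\bigr)\theta'(A)=\omega\lim_{r\downarrow0}r^{d-1}(u_A\dot u_A'-u_A'\dot u_A).
\end{equation}
Moreover, $\theta(0+)=-\arctan\beta(1)$ and $\sup\theta=\infty$. For $A$ in a bounded set, $|u_A|+|\dot u_A|\le CG$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ODE} is the system $(y_u,z_u)'=\omega r^{d-1}f(y_u\Gamma+z_u)(1,-\Gamma)$. On bounded sets of $(y_u,z_u)$, the right-hand side and its Jacobian are dominated by a multiple of the function in \eqref{eq:int}. So solutions are $C^1$ functions of their data up to $r=0$. This gives the regularity, the bound by $CG$, and $(y',z')(A)=(y_{\dot u_A},z_{\dot u_A})(0)$. Now \eqref{eq:theta'} follows from the identity
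\begin{equation}\label{eq:wr}
 y_{w_1}z_{w_2}-z_{w_1}y_{w_2}=\omega r^{d-1}(w_1w_2'-w_1'w_2).
\end{equation}
Since $u_0=0$ and $\dot u_0=G$, we get $\theta(0+)=\Theta_G(0)=-\arctan\beta(1)$. Finally, each $U_k$ equals $\pm u_A$ for some $A>0$, so $\theta$ is unbounded by Lemma~\ref{lem:angle}.
\end{proof}

\begin{lemma}\label{lem:weak}
\leavevmode
\begin{enumerate}
\item Let $g\in L^2+L^{(p+1)/p}$. A function $w$ belongs to $H^1_a(\R^d)$ and solves $(-\Delta_a+1)w=g$ if and only if, for some constant $c$,
\[
 w=cG+G*g\qquad\text{and}\qquad(a+\beta(1))c=(G*g)(0).
\]
The second condition means that $w=c(\Gamma+a)+o(1)$ at the origin.
\item After the scaling \eqref{eq:a}, the set $\mathcal A_{\lambda,k}$ consists of the functions $e^{i\vartheta}u_A$ with $\vartheta\in\R$, $A>0$, and
\begin{equation}\label{eq:level}
 \theta(A)=k\pi+\arctan a .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
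(1) Since $g\in H^{-1}$ and $G\in L^2\cap L^{p+1}$, the function $G*g$ lies in $H^1$ and is bounded and continuous. By \eqref{eq:form}, the two conditions are the equation tested against $H^1(\R^d)$ and against $G$.

(2) A radial solution $u$ is of class $C^2$ for $r>0$ and vanishes at infinity. The function $r^{d-1}\operatorname{Im}(\bar uu')$ is constant and integrable on $(1,\infty)$, hence zero. As $\operatorname{Re}u$ and $\operatorname{Im}u$ solve the same linear equation, they are linearly dependent. So a nonzero radial solution has the form $e^{i\vartheta}u_A$ with $A>0$.

For any $A>0$, the function $u_A-y(A)G-G*(|u_A|^{p-1}u_A)$ is a bounded solution of $\Delta w=w$ on $(0,\infty)$, so it vanishes. By (1), $u_A$ solves the scaled equation if and only if $z(A)=ay(A)$. Lemma~\ref{lem:angle} now gives \eqref{eq:level}.
\end{proof}

\section{Positivity of the Wronskian}\label{sec:3}

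Up to Lemma~\ref{lem:M}, we allow any $d\ge2$ and $p>1$. Fix $A>0$ and $R\in(0,\infty]$. If $R=\infty$, let $u_A$ be as in Lemma~\ref{lem:infty}. If $R<\infty$, a case needed only for Theorem~\ref{thm:5}, let $u_A$ be the solution of \eqref{eq:ODE} with $u_A(R)=0$ and $u_A'(R)=-A$. In both cases we write
\[
 u:=u_A,\qquad v:=-\partial_Au_A .
\]
By \eqref{eq:E}, $E>0$ on $(0,R)$. We define
\begin{align*}
 H&:=2r^dF(u),& W&:=\frac{p-1}{p+1}r^d|u|^{p+1},\\
 P&:=r^d(u')^2+(d-2)r^{d-1}uu'+H,& D&:=P+W,\\
 Q&:=r^d\bigl(u'v'+f(u)v\bigr)+(d-2)r^{d-1}u'v,& M&:=r^{d-1}(u'v-uv').
\end{align*}
These functions satisfy
\begin{equation}\label{eq:alg}
 H+W=r^duf(u),\qquad H=\frac{2}{p-1}W-r^du^2,\qquad Dv=ru'M+uQ,
\end{equation}
and, by \eqref{eq:ODE} and \eqref{eq:lin},
\begin{equation}\label{eq:der}
\begin{gathered}
 M'=(p-1)r^{d-1}|u|^{p-1}uv,\qquad Q'=2r^{d-1}f(u)v,\\
 rP'=2H-(d-2)W .
\end{gathered}
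\end{equation}

\begin{lemma}\label{lem:P}
Let $0\le r_1<R$. If $P(r_1+)\ge0$, then $P>0$ on $(r_1,R)$.
\end{lemma}

\begin{proof}
Since $P=2r^dE+(d-2)r^{d-1}uu'$, we have $P>0$ wherever $uu'\ge0$. Let $I$ be a component of $\{r\in(r_1,R)\mid uu'<0\}$. The limits of $P$ at both ends of $I$ are nonnegative. On $I$, the function $|u|$ is strictly decreasing, and $P'=r^{d-1}u^2(c|u|^{p-1}-2)$ for a constant $c$. So $P'$ has at most one zero in $I$, where it changes from positive to negative. Hence $P>0$ on $I$.
\end{proof}

Where $M\ne0$, we compare $\sigma:=Q/M$ with $Z/D$, where
\[
 Z:=H+bP,\qquad b:=\min\Bigl\{\frac d2,\frac2{p-1}\Bigr\}.
\]
We put $X:=\sigma D-Z$.

\begin{lemma}\label{lem:X}
Wherever $M\neq0$, we have
\begin{equation}\label{eq:X1}
 rX'=(4\sigma-d-2b)H+\bigl(4\sigma-(p+1)\sigma^2+(d-2)b\bigr)W .
\end{equation}
Equivalently,
\begin{equation}\label{eq:X2}
 rX'+(4\sigma-d-2b)X=\mathcal R,
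\end{equation}
where, for $p\le1+4/d$,
\begin{equation}\label{eq:R1}
 \mathcal R=(\sigma-b)^2\Bigl(4P+\frac{2(d-2)}{d}W\Bigr)+\Bigl(1+\frac4d-p\Bigr)\sigma^2W,
\end{equation}
and, for $p\ge1+4/d$,
\begin{equation}\label{eq:R2}
 \mathcal R=(b-\sigma)\Bigl((d+2b-4\sigma)P+\bigl(d-2+(p-3)\sigma\bigr)W\Bigr).
\end{equation}
Moreover, $M>0$, $Q<0$, and $X<0$ for $r<R$ close to $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:alg} and \eqref{eq:der},
\begin{align*}
 rD\sigma'&=r^d(ru'+\sigma u)\bigl(2f(u)-(p-1)\sigma|u|^{p-1}u\bigr)\\
 &=(rH'-dH)-\sigma(rW'-dW)+2\sigma(H+W)-(p+1)\sigma^2W .
\end{align*}
Adding $\sigma rD'=\sigma(2H-(d-2)W+rW')$, we obtain
\[
 r(\sigma D-H)'=-dH+4\sigma(H+W)-(p+1)\sigma^2W .
\]
Subtracting $brP'$ gives \eqref{eq:X1}. Inserting $H=(\sigma-b)P+\sigma W-X$ gives \eqref{eq:X2} with
\[
 \mathcal R=(4\sigma-d-2b)(\sigma-b)P+\bigl((3-p)\sigma^2+(4-d-2b)\sigma+(d-2)b\bigr)W .
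\]
If $b=d/2$, this is \eqref{eq:R1}. If $b=2/(p-1)$, then $(p-3)b=2-2b$, and it is \eqref{eq:R2}.

Let $R<\infty$. Then $M(R)=0$, $Q(R)=-AR^d$, $D(R)=P(R)>0$, and $v/u\to-1/A$ as $r\uparrow R$. So $M>0$ near $R$ by \eqref{eq:der}, and $\sigma$ and $X$ tend to $-\infty$.

Let $R=\infty$. Integrating \eqref{eq:der} from infinity and using \eqref{eq:asym}, we find
\begin{equation}\label{eq:MQ}
 M\sim\frac{p-1}{(p+1)A}r^{d-1}u^{p+1},\qquad Q\sim-\frac1Ar^{d-1}u^2,\qquad P\sim r^{d-1}u^2 .
\end{equation}
Thus $\sigma\to-\infty$ exponentially fast, and $X\le\sigma P+r^du^2<0$ for large $r$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:barrier}
Let $0\le r_0<R$, and suppose that $M>0$ and $P>0$ on $I:=(r_0,R)$. Then $X<0$ at every point of $I$ where $Q\ge0$. In particular,
\begin{equation}\label{eq:QM}
 Q<\frac{2}{p-1}M\quad\text{on }I.
\end{equation}
\end{lemma}

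\begin{proof}
By \eqref{eq:alg} we have $Z\le\frac2{p-1}D$, so \eqref{eq:QM} follows from the first assertion. By \eqref{eq:X2}, the product of $X$ and a positive integrating factor is nondecreasing on any interval where $\mathcal R\ge0$.

\smallskip
\noindent\textbf{Case 1:} $p\le1+4/d$. Here $\mathcal R\ge0$ on $I$ by \eqref{eq:R1}. Since $X<0$ near $R$, we have $X<0$ on all of $I$.

\smallskip
\noindent\textbf{Case 2:} $p>1+4/d$. Here $b=2/(p-1)<d/2$. We first observe that
\begin{equation}\label{eq:step}
 \text{if $Q\ge0$ on $[s,t]\subset I$ and $X(t)<0$, then $X<0$ on $[s,t]$.}
\end{equation}
Indeed, at a point where $Q\ge0$ and $X<0$, we have $0\le\sigma<b$. The affine functions $d+2b-4\sigma$ and $d-2+(p-3)\sigma$ are nonnegative at $\sigma=0$ and equal $d-2b>0$ at $\sigma=b$. So $\mathcal R\ge0$ at such a point by \eqref{eq:R2}, and $X$ cannot reach zero as $r$ decreases from $t$ to $s$.

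Since $E>0$, the function $u$ crosses the levels $0$ and $\pm1$ transversally. The zeros of $v$ are simple. So the zeros of $Q'$, and hence those of $Q$, are isolated. Recall also that $Q<0$ near $R$, and that $X=-Z$ at each zero of $Q$. By \eqref{eq:step}, it therefore suffices to prove that $Z>0$ at every zero of $Q$ in $I$.

Suppose not, and let $r_1$ be the largest zero of $Q$ with $Z(r_1)\le0$. Let $r_2$ be the next zero of $Q$, or $r_2:=R$ if there is none. If $r_2<\infty$, then $Z(r_2)>0$; for $r_2=R$ this holds because $Z(R)=bP(R)$. If $Q$ were positive on $(r_1,r_2)$, then $r_2<R$, and \eqref{eq:step} would give $Z(r_1)=-X(r_1)>0$. Hence
\[
 Q<0\quad\text{on }(r_1,r_2).
\]

At any point where $Z\le0$, the inequalities $P>0$ and $E>0$ give
\begin{equation}\label{eq:ZH}
 H<0,\qquad|Z|<|H|<r^d(u')^2 .
\end{equation}
Near such points we may define
\[
 \rho:=\frac{v}{ru'},\qquad B:=Q-Z\rho .
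\]
We have $r\rho'=Q/(r^d(u')^2)$ by \eqref{eq:ODE}, and $rQ'=(rH'-dH)\rho$ by \eqref{eq:der}. Therefore
\begin{equation}\label{eq:B}
 rB'=\bigl((d+2b)|H|+(d-2)bW\bigr)\rho-\frac{ZQ}{r^d(u')^2}.
\end{equation}

By \eqref{eq:alg}, $\rho(r_1)=M(r_1)/D(r_1)>0$. If $Z(r_1)<0$, then $B(r_1)>0$. If $Z(r_1)=0$, then $B(r_1)=0$ and $B'(r_1)>0$. In both cases $B>0$ immediately to the right of $r_1$. There $Z\rho<Q<0$, and so $Z<0$.

Let $(r_1,r_3)$ be the maximal interval on which $Z<0$. Then $r_3\le r_2$. At a point of this interval where $B>0$, we have $Z\rho<Q<0$. Hence $\rho>0$, and by \eqref{eq:ZH},
\[
 \frac{ZQ}{r^d(u')^2}<|Q|<|Z|\rho<|H|\rho .
\]
So $B'>0$ there by \eqref{eq:B}. It follows that $B$ is positive and increasing on all of $(r_1,r_3)$.

If $r_3<\infty$, then $Z(r_3)=0$, and $B(r_3)=Q(r_3)\le0$. If $r_3=\infty$, then $B\to0$ by \eqref{eq:asym}. Both are impossible.
\end{proof}

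\begin{lemma}\label{lem:M}
If $0<r_1<R$ and $P(r_1)>0$, then $M>0$ on $[r_1,R)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:P}, $P>0$ on $[r_1,R)$. Suppose that $M$ has a zero in this interval, and let $r_0$ be the largest one. Then $(v,v')=c(u,u')$ at $r_0$ for some $c\neq0$, and $v/u\to c$ as $r\to r_0$. Since $M>0$ on $(r_0,R)$, the formula for $M'$ shows that $c>0$. So $Q(r_0)=cD(r_0)>0$, which contradicts \eqref{eq:QM}.
\end{proof}

From now on we assume \eqref{eq:range} and take $R=\infty$. As $r\downarrow0$, the functions $H$, $W$, and $r^df(u)v$ tend to zero. Moreover,
\[
 \bigl(P-H,\ Q-r^df(u)v\bigr)=
 \begin{cases}
 (2\pi)^{-2}\,(y_u^2,\ y_uy_v)&(d=2),\\
 -(4\pi)^{-1}(y_uz_u,\ y_uz_v)&(d=3).
 \end{cases}
\]
Thus $P$ and $Q$ extend continuously to $r=0$. So does $M$, by \eqref{eq:wr}, and \eqref{eq:theta'} reads
\begin{equation}\label{eq:twist}
 \bigl(y(A)^2+z(A)^2\bigr)\theta'(A)=\omega M(0).
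\end{equation}
Suppose that $M>0$ on $(0,\infty)$ and $M(0)=0$. Then $(y_v,z_v)(0)=c\,(y_u,z_u)(0)$ for some $c\ne0$. By \eqref{eq:exp} and \eqref{eq:der},
\begin{equation}\label{eq:deg}
 \lim_{r\downarrow0}\frac vu=c>0,\qquad Q(0)=cP(0).
\end{equation}

\begin{proposition}\label{prop:M1}
Suppose that $d=2$, or that $d=3$ and $y(A)z(A)\le0$. Then $M>0$ on $[0,\infty)$ and $Q(0)\le\frac2{p-1}M(0)$.
\end{proposition}

\begin{proof}
The hypothesis gives $P(0)\ge0$. By Lemmas~\ref{lem:P} and \ref{lem:M}, $P$ and $M$ are positive on $(0,\infty)$. So Lemma~\ref{lem:barrier} applies with $r_0=0$ and gives the bound on $Q(0)$.

Suppose that $M(0)=0$. Then $Q(0)\le0$, and \eqref{eq:deg} forces $P(0)=Q(0)=0$. Let $\ell:=\lim_{r\downarrow0}|u|$. If $y(A)\neq0$, then $\ell=\infty$. Otherwise $u$ is bounded and $u'(0)=0$, so $F(\ell)=E(0)>0$ and $\ell>1$. By l'H\^opital's rule and \eqref{eq:alg},
\[
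 \sigma\to\sigma_0:=\frac{2}{p-1}(1-\ell^{1-p})>0,\qquad\frac HW\to\frac{p+1}{2}\sigma_0-1
\]
as $r\downarrow0$. In particular $X\to0$, and \eqref{eq:X1} gives
\[
 \frac{rX'}{W}\to(p+1)\Bigl(\sigma_0-\frac d2\Bigr)(\sigma_0-b)+\frac d2\bigl(2-(p-1)b\bigr).
\]
This limit is positive. For $p<1+4/d$, this is because $b=d/2<2/(p-1)$. For $p\ge1+4/d$, we must have $d=2$. Then $P(0)=0$ means that $y(A)=0$, so $\ell<\infty$ and $\sigma_0<b\le d/2$.

Hence $X>0$ and $Q>0$ near the origin, which contradicts Lemma~\ref{lem:barrier}.
\end{proof}

\begin{proposition}\label{prop:M2}
Let $d=3$ and $1<p\le7/4$. Then $M>0$ on $[0,\infty)$ for every $A>0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:M1}, we may assume that $y(A)\ne0$. Put $w:=ru$ and $\varphi:=rv$. Then
\[
 w''=w-r^{1-p}|w|^{p-1}w,\qquad\varphi''=\varphi-pr^{1-p}|w|^{p-1}\varphi,\qquad M=w'\varphi-w\varphi' .
\]
We define
\begin{align*}
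 V&:=\frac{p-1}{p+1}r^{1-p}|w|^{p+1},&
 J&:=\frac{(w')^2-w^2}{2}+\frac{V}{p-1},\\
 T&:=(w')^2-ww''=2J+V,&
 Y&:=w'\varphi'-w''\varphi+\frac Mr .
\end{align*}
Differentiation gives $J'=-V/r$ and $(w'\varphi'-w''\varphi)'=-M'/r$. Hence
\begin{equation}\label{eq:JY}
 J(r)=\int_r^\infty\frac{V}{s}\,ds>0,\qquad Y(r)=\int_r^\infty\frac{M}{s^2}\,ds .
\end{equation}
We also have
\[
 T\varphi=\Bigl(w'-\frac wr\Bigr)M+wY,\qquad T'=(p-1)r^{1-p}|w|^{p-1}w\Bigl(w'-\frac wr\Bigr).
\]
Together with \eqref{eq:der}, these give $TM'-T'M=(p+1)VY$.

Let $(r_0,\infty)$ be the maximal interval on which $M>0$. On it, the function $\Sigma:=TY/M$ satisfies
\[
 \Sigma'=-\frac{T}{r^2}-(p+1)\frac{V}{T^2}\Sigma^2 .
\]
At infinity, \eqref{eq:MQ} and \eqref{eq:JY} give $J\sim V/((p+1)r)$, $T\sim V$, and $Y\sim M/((p+1)r^2)$. So $\Sigma\sim J/r$, and $\Sigma<3J/r$ for large $r$. At a point where $\Sigma=3J/r$, we have, with $x:=V/J\ge0$,
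\[
 \frac{r^2}{J}\Bigl(\Sigma-\frac{3J}{r}\Bigr)'=1+2x-\frac{9(p+1)x}{(2+x)^2}.
\]
The right-hand side is positive. Indeed, $9(p+1)\le99/4$,
\[
 4(1+2x)(2+x)^2-99x=2x(2x-1)^2+(44x^2-53x+16),
\]
and the last quadratic has discriminant $-7$. Thus there is no largest such point, and $\Sigma<3J/r$ on $(r_0,\infty)$. That is,
\begin{equation}\label{eq:YM}
 \frac{rY}{M}<\frac{3J}{T}\le\frac32\quad\text{on }(r_0,\infty).
\end{equation}

If $r_0>0$, then $M(r_0)=0<Y(r_0)$, which contradicts \eqref{eq:YM}. So $r_0=0$. Suppose that $M(0)=0$. As $r\downarrow0$, we have $w\to y(A)/(4\pi)\neq0$, and $w'=z_u$ is bounded. Hence $3J/T\to3/(p+1)$. By \eqref{eq:der} and \eqref{eq:deg}, $M\sim Cr^{2-p}$ with $C>0$, and then $rY/M\to1/(p-1)$ by \eqref{eq:JY}. Now \eqref{eq:YM} gives $p\ge2$, a contradiction.
\end{proof}

\section{Uniqueness of bound states}\label{sec:4}

We use twice the fact that a $C^1$ function on an interval takes a value at most once if its derivative is positive wherever it takes that value.

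\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:weak}, we have to count the solutions $A>0$ of \eqref{eq:level}.

(1) If $k\ge1$ or $a+\beta(1)>0$, then $k\pi+\arctan a>\theta(0+)$. So \eqref{eq:level} has a solution by Lemma~\ref{lem:theta}. Conversely, let $A$ solve \eqref{eq:level} with $k=0$. Then $u_A>0$ and $y(A)>0$. Lemma~\ref{lem:weak}\,(1) gives $(a+\beta(1))y(A)=(G*u_A^p)(0)>0$, and so $\lambda>\lambda_\alpha$.

(2) Let $A$ solve \eqref{eq:level}. Then $y(A)z(A)=ay(A)^2$, and for $d=3$ the number $a$ has the sign of $\alpha$. Under \eqref{eq:H}, Proposition~\ref{prop:M1} or \ref{prop:M2} gives $M(0)>0$. Hence $\theta'(A)>0$ by \eqref{eq:twist}, and $A$ is unique.
\end{proof}

\begin{remark}\label{rem:curve}
For $d=2$, we have shown that $\theta'>0$ on $(0,\infty)$. Put $A_{-1}:=0$ and $A_k:=\theta^{-1}(k\pi+\pi/2)$. The solution $u_A$ is regular at the origin exactly when $y(A)=0$, that is, when $A=A_k$ for some $k\ge0$. So $U_k=\pm u_{A_k}$, which reproves the uniqueness of $U_k$. As $A$ increases from $A_{k-1}$ to $A_k$, the parameter $a=\tan\theta(A)$ runs once through $\R$. Thus the bound states with $k\geq1$ nodes form an arc that joins the free bound states with $k-1$ and $k$ nodes.
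\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
Up to sign, a nontrivial solution is one of the functions $u_A$, $A>0$, of Section~\ref{sec:3}. Write
\[
 (-r^{d-1}u_A',\,u_A)=\varrho\,(\cos\psi,\sin\psi),
\]
where $\varrho>0$, the angle $\psi$ is continuous, and $\psi\in(0,\pi)$ for $r<R$ close to $R$. At each zero of $u_A$ we have $\partial_r\psi<0$. So $u_A$ solves the problem and has $k$ zeros in $(R_0,R)$ if and only if $\psi(R_0,A)=(k+1)\pi$. For such an $A$ we have $P(R_0)=R_0^du_A'(R_0)^2>0$. Lemma~\ref{lem:M} then gives $\varrho^2\partial_A\psi=M>0$ at $r=R_0$. Hence there is at most one such $A$.
\end{proof}

\section{Nondegeneracy and Morse index in the radial function space}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
After scaling, $L=-\Delta_a+1-p|u|^{p-1}$, where $u=u_A$, the number $A$ solves \eqref{eq:level}, and $M>0$ on $[0,\infty)$. The embedding $H^1_{a,\rad}\subset L^{p+1}$ is compact, so the radial spectrum of $L$ below $1$ is discrete.

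Let $e$ be a real radial eigenfunction with eigenvalue $\tau\le0$. It solves $\Delta e=qe$ for $r>0$ with $q=1-\tau-p|u|^{p-1}$, and it decays exponentially. The decaying solutions of this equation form a one-dimensional space. So $\tau$ is simple, and we may take $e$ to be admissible. By Lemmas~\ref{lem:angle} and \ref{lem:weak}\,(1),
\begin{equation}\label{eq:ej}
 \Theta_e(0)=j\pi+\arctan a\quad\text{for some integer }j\ge0 .
\end{equation}

By \eqref{eq:wr}, $\sin(\Theta_{\dot u_A}-\Theta_u)$ is a positive multiple of $M$. For large $r$, the difference of these angles lies in $(-\pi,\pi)$. It therefore lies in $(0,\pi)$ for all $r\ge0$, and
\begin{equation}\label{eq:between}
 k\pi+\arctan a<\Theta_{\dot u_A}(0)<(k+1)\pi+\arctan a .
\end{equation}
An eigenfunction with $\tau=0$ would be a multiple of $\dot u_A$. This is excluded by \eqref{eq:ej} and \eqref{eq:between}, so the kernel is trivial.

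Next let $e_1$ and $e_2$ be admissible decaying solutions for parameters $\tau_1<\tau_2\le0$. For large $r$,
\[
 r^{d-1}(e_1e_2'-e_1'e_2)=(\tau_2-\tau_1)\int_r^\infty s^{d-1}e_1e_2\,ds>0,
\]
so $\Theta_{e_1}<\Theta_{e_2}$ there. By \eqref{eq:yz}, each angle solves
\[
 \Theta'=\omega r^{d-1}q\,(\Gamma\cos\Theta+\sin\Theta)^2 .
\]
The right-hand side is nonincreasing in $\tau$, and its Lipschitz constant in $\Theta$ is integrable near $r=0$. By Gronwall's inequality, $\Theta_{e_1}(0)<\Theta_{e_2}(0)$. Thus different negative eigenvalues have different indices $j$ in \eqref{eq:ej}. Taking $e_2=\dot u_A$ and using \eqref{eq:between}, we see that $j\le k$. So there are at most $k+1$ negative eigenvalues.

For the lower bound, write $u=w_0+\dots+w_k$, where $w_j$ is the restriction of $u$ to its $j$th nodal domain, counted from the origin. For $j\ge1$ we have $w_j\in H^1(\R^d)$, and hence $w_0\in H^1_a(\R^d)$. We claim that
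\[
 \langle(-\Delta_a+1)w_i,w_j\rangle=\delta_{ij}\|w_j\|_{L^{p+1}}^{p+1}.
\]
For $i,j\ge1$, this follows from \eqref{eq:ODE} by integration by parts. The other cases follow by linearity from the equation for $u$ tested against each $w_j$. Therefore $\langle Lw_i,w_j\rangle=-(p-1)\delta_{ij}\|w_j\|_{L^{p+1}}^{p+1}$, and $L$ is negative definite on a space of dimension $k+1$.
\end{proof}

\section{Bound states with prescribed mass}\label{sec:6}

\begin{lemma}\label{lem:freq}
Assume \eqref{eq:range}, and let $d=2$ or $\alpha\le0$. If $\lambda\le0$, then \eqref{eq:sp} has no nonzero radial solution.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:weak}, we may assume that the solution $u$ is real. Define $F$, $E$, and $P$ with $f(s)=|s|^{p-1}s-\lambda s$. Then $F\ge0$, so \eqref{eq:E} gives $u=O(\Gamma)$ at the origin, and \eqref{eq:exp} holds as before. By Lemma~\ref{lem:weak}\,(1), $z_u(0)=\alpha y_u(0)$. Hence $P(0)\ge0$. Moreover,
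\[
 P'=r^{d-1}\Bigl(\Bigl(\frac{2d}{p+1}-d+2\Bigr)|u|^{p+1}-2\lambda u^2\Bigr)
\]
is positive wherever $u\neq0$. Since $u\in H^1_\alpha(\R^d)$, the function $P/r$ is integrable on $(1,\infty)$. This is possible only if $u=0$.
\end{proof}

Put $m(A):=\|u_A\|_{L^2}^2$. By Lemma~\ref{lem:theta}, $m$ is of class $C^1$ and $m(0)=0$. From \eqref{eq:der} we get $(Q-\frac2{p-1}M)'=2r^{d-1}u_A\dot u_A$, and therefore
\begin{equation}\label{eq:m'}
 m'(A)=\omega\Bigl(\frac2{p-1}M(0)-Q(0)\Bigr).
\end{equation}
The solution of \eqref{eq:sp} that corresponds to $u_A$ under the scaling \eqref{eq:a} has mass $\lambda^\kappa m(A)$, where $\kappa:=\frac2{p-1}-\frac d2$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:freq}, only $\lambda>0$ has to be considered.

(1) Here $\kappa>0$. Put $\lambda_*:=\lambda_\alpha$ if $k=0$, and $\lambda_*:=0$ if $k\ge1$. For $\lambda>\lambda_*$, let $A(\lambda)$ be the unique solution of \eqref{eq:level}. By Proposition~\ref{prop:M1}, \eqref{eq:twist}, and \eqref{eq:m'}, we have $\theta'>0$ and $m'\ge0$ at $A(\lambda)$. The number $a$ in \eqref{eq:a} is nondecreasing in $\lambda$. By the implicit function theorem, $A(\lambda)$ and $m(A(\lambda))$ are nondecreasing $C^1$ functions. So the mass $\lambda^\kappa m(A(\lambda))$ is strictly increasing and tends to infinity with $\lambda$.

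It remains to show that the mass tends to zero as $\lambda\downarrow\lambda_*$. This is clear if $\lambda_*=0$. If $\lambda_*>0$, then $A(\lambda)\to0$. Indeed, a positive limit would solve \eqref{eq:level} with $k=0$ and $\lambda=\lambda_\alpha$, contrary to Theorem~\ref{thm:1}\,(1).

(2) Here $\kappa=0$, and $\lambda\mapsto a$ is a bijection from $(0,\infty)$ onto $\R$. In the notation of Remark~\ref{rem:curve}, the nonzero radial normalized solutions therefore correspond one-to-one to the numbers $A>0$ outside $\{A_k\}$. The solution corresponding to $A\in(A_{k-1},A_k)$ has $k$ nodes and mass $m(A)$, and $m(A_k)=\mu_k$. So it suffices to prove that $m'(A)>0$ for these $A$, and that $\mu_k\to\infty$.

We know that $m'(A)\ge0$. Suppose that $m'(A)=0$. Then $\sigma(0)=1=b$ by \eqref{eq:m'}, and $X(0)=(\sigma(0)-1)P(0)=0$. Since $(Q-M)'=-2ruv$ is bounded near the origin, $\sigma-1=O(r)$. By Case~1 in the proof of Lemma~\ref{lem:barrier}, the function
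\[
 X(r)\exp\Bigl(4\int_0^r\frac{\sigma(s)-1}{s}\,ds\Bigr)
\]
is negative and nondecreasing on $(0,\infty)$. So $X(0)<0$, a contradiction.

Finally, the restriction $w$ of $U_k$ to any of its $k+1$ nodal domains satisfies
\[
 \|\nabla w\|_{L^2}^2+\|w\|_{L^2}^2=\|w\|_{L^4}^4\le C\|\nabla w\|_{L^2}^2\|w\|_{L^2}^2
\]
by the Gagliardo--Nirenberg inequality. Hence $\mu_k\ge(k+1)/C$.
\end{proof}

\section{Nonuniqueness in three dimensions}\label{sec:7}

Let $d=3$. We now display the dependence on $p$ and include the endpoint $p=2$. The solution $u_{p,A}$ of Lemma~\ref{lem:infty} depends continuously on $(p,A)$ in $C^1_{\mathrm{loc}}(0,\infty)$. The following statements hold uniformly for $p\in[3/2,2]$ and $A$ in a bounded subset of $(0,\infty)$.

The solution is positive on a fixed neighborhood of infinity. By \eqref{eq:E}, $|u_{p,A}|\le C/r$ on $(0,1]$. So $y_{u_{p,A}}'$ is bounded there by \eqref{eq:yz}. The limit $y_p(A):=y_{u_{p,A}}(0)$ therefore exists and is continuous in $(p,A)$. Integrating $u'=-y_u/(4\pi r^2)$, we obtain
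\begin{equation}\label{eq:unif}
 \Bigl|ru_{p,A}(r)-\frac{y_p(A)}{4\pi}\Bigr|\le Cr^{1/2},\qquad0<r\le1 .
\end{equation}
Moreover, $|u_{p,A}|^{p-1}\le1/(4r^2)$ on a fixed interval $(0,\delta]$. By Sturm comparison of $ru_{p,A}$ with $r^{1/2}$, this interval contains at most one node.

Let $n(p,A)$ be the number of nodes. Since nodes are simple, $n$ is lower semicontinuous. Near any given point, it exceeds its value there by at most one. By \eqref{eq:unif}, it is locally constant where $y_p(A)\ne0$.

\begin{lemma}\label{lem:p2}
For every $k\ge1$ there are $0<A'<A''$ such that
\[
 n(2,A')=n(2,A'')=k,\qquad|y_2(A')|>|y_2(A'')|>0 .
\]
\end{lemma}

\begin{proof}
Let $A_*:=\inf\{A>0\mid n(2,A)\ge k+1\}$. This number is finite by Proposition~\ref{prop:free}. For small $A$, the solution is positive on $[\delta,\infty)$, so $n(2,A)\le1$. Hence $A_*>0$. The properties of $n$ listed above show that $n(2,A_*)=k$, that $y_2(A_*)=0$, and that $n(2,A)=k$ for $A<A_*$ close to $A_*$.

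If $y_2(A)=0$, then $u_{2,A}$ is regular at the origin by \eqref{eq:unif} and \eqref{eq:yz}. By the uniqueness in Proposition~\ref{prop:free} for $d=3$ and $p=2$, we thus have $y_2(A)\ne0$ for $A<A_*$ close to $A_*$. Since $y_2(A)\to0$ as $A\uparrow A_*$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
For $p<2$ and $u=u_{p,A}$, the relations \eqref{eq:yz} and \eqref{eq:unif} give
\[
 z_p(A)=z_u(1)+\int_0^1rf(u)\,dr=\frac{|y_p(A)|^{p-1}y_p(A)}{(4\pi)^p(2-p)}+O(1)\quad\text{as }p\uparrow2 .
\]
If $y_2(A)\ne0$, it follows that
\[
 (2-p)\tan\theta_p(A)\to\frac{|y_2(A)|}{16\pi^2}.
\]
Take $A'$ and $A''$ from Lemma~\ref{lem:p2}. For $p$ close to $2$, both $u_{p,A'}$ and $u_{p,A''}$ have $k$ nodes, and so
\[
 k\pi<\theta_p(A'')<\theta_p(A')<k\pi+\frac\pi2 .
\]
Let $\tan\theta_p(A'')<a<\tan\theta_p(A')$. By Lemma~\ref{lem:theta}, equation \eqref{eq:level} has a solution in each of the intervals $(0,A')$, $(A',A'')$, and $(A'',\infty)$. For $\alpha>0$, these give three elements of $\mathcal A_{\lambda,k}$ with $\lambda=(\alpha/a)^2$ that are distinct up to phase.
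\end{proof}

\end{document}
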